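\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ol}{\mathcal{O}_\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}

\title[Schr\"odinger equations of transalgebraic curves]{The Schr\"odinger equation of transalgebraic spectral curves and of arbitrary higher spin structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

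\begin{abstract}
Mulase, Shadrin and Spitz quantized the spectral curves $x=y^{1/q}e^{-y^r}$ of Hurwitz theory, where $r$ is an integer. We quantize all transalgebraic spectral curves, of any genus: the wave function is annihilated by an operator with holomorphic coefficients whose semi-classical limit is a power of the equation of the curve. The first power can be attained with finitely many apparent singularities if and only if $x$ is a meromorphic function times the exponential of a rational function of $y$. For the curves of the Chiodo classes, where $r$ is rational, the least power is $1$ if $r$ is an integer and $2$ otherwise.
\end{abstract}

\maketitle

\section{Introduction and the main results}

In this paper we construct a quantum curve for every transalgebraic spectral curve, and we determine when its semi-classical limit can be the equation of the curve rather than a power of it. This extends the theorem of Mulase, Shadrin and Spitz \cite{MSS} to curves with arbitrary exponential singularities and of arbitrary genus. The results are summarized in Tables~\ref{t1} and~\ref{t2}.

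\subsection{Hurwitz numbers and quantum curves}

The Eynard--Orantin recursion \cite{EO} assigns differentials $\omega_{g,n}$ to a plane curve, and their integrals assemble into a wave function $\psi$. The quantum curve conjecture \cite{GS} is recalled in \cite{MSS} for algebraic or analytic curves of genus zero in $T^*\C^*$. It predicts that $\psi$ is annihilated by an operator in
\[
\hat x=x,\qquad \hat y=\lambda x\frac{d}{dx}
\]
whose semi-classical limit defines the curve.

In \cite{MSS} such an operator is found for the $q$-double $r$-spin Hurwitz numbers, starting from an explicit series for $\psi$. That this series comes from the recursion was proved in \cite{DKPS}. Explicit series also give quantum curves for other double Hurwitz numbers \cite{ALS,DK,ACEH}. For algebraic curves there are general constructions \cite{BE17,EGMO}; see also \cite{GZ}.

Less is known when $x$ has exponential singularities, as it does in \cite{MSS}. Bouchard, Kramer and Weller \cite{BKW} call such curves transalgebraic. For a modified recursion they quantize a subclass, which they call regular. Hock and Shadrin \cite{HS} derive quantum curves from known ones by dualities, and Weller \cite{W26} treats some curves with infinitely many ramification points. We know of no general theorem. In particular, we know of no Schr\"odinger equation for the curves
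\begin{equation}\label{chiodo}
x=ze^{-z^m},\qquad y=z^q,\qquad m,q\ge1,
\end{equation}
when $q$ does not divide $m$. These curves govern the Chiodo classes of $m$th roots of $\omega_{\log}^{\otimes q}$ \cite{LPSZ}. They are the curves $x=y^{1/q}e^{-y^r}$ with $r=m/q$.

\subsection{Spectral curves}

\begin{definition}
A \emph{transalgebraic spectral curve} consists of a compact connected Riemann surface $\Sigma$, a meromorphic function $y$ of degree $N\geq1$, and a non-constant function $x$, holomorphic and non-zero outside a finite set, such that $du=dx/x$ is a meromorphic form on $\Sigma$. We require that $x$ take $N$ distinct values on a generic fiber of $y$. The zeros of $du$ are the \emph{ramification points}. They may have any order, and as usual we require $y$ to be holomorphic there with $dy\neq0$.
\end{definition}

Let $U\subset\C$ be the complement of the values of $y$ at the poles and essential singularities of $x$, and put $\Sigma^\circ=y^{-1}(U)$. We write $z_1,\dots,z_N$ for the points of a fiber of $y$, and $\Tr f=\sum_if(z_i)$. Then $\Sigma^\circ$ is the normalization of the curve $C\subset\C\times U$ defined by
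\[
A(x,y)=\prod_{i=1}^N\bigl(x-x(z_i)\bigr)=0 .
\]

We say that the curve is of \emph{Hurwitz type} if $x=Re^{\varphi(y)}$, where $R$ is meromorphic on $\Sigma$ and $\varphi$ is rational. It is of \emph{Lambert type} if
\[
\Sigma=\mathbb P^1,\qquad x=ze^{-P(z)},\qquad y=Q(z)
\]
with polynomials $P$ and $Q$. In the latter case $U=\C$.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|}
\hline
$r$ an integer & $x^q-ye^{-qy^r}$\\ \hline
$q=2$, $r$ a half-integer & $x^2+2xy^{1/2}\sinh(y^r)-y$\\ \hline
$r=m/q$ arbitrary & $\prod_{z^q=y}\bigl(x-ze^{-z^m}\bigr)$\\ \hline
\end{tabular}
\medskip
\caption{The function $A$ for the curves \eqref{chiodo}.}\label{t1}
\end{table}

\subsection{Schr\"odinger equations}

An operator \emph{holomorphic on} an open set is the quantization $\hat F$ of a series $F=\sum_{k\ge0}\lambda^kF_k(x,y)$ with all $F_k$ holomorphic on that set. Its \emph{symbol}, or semi-classical limit, is $F_0$. All series in $\lambda$ are formal, and we make no claim about their convergence. Put $\Ol=\cO(U)[[\lambda]]$.

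The wave function is defined in Section~\ref{s2}. Its base point $o$ is any pole of $du$; for curves of Lambert type we take $z=0$, as in \cite{MSS}. In positive genus it includes the usual theta function corrections.

\begin{theorem}\label{T1}
For every transalgebraic spectral curve the following hold.
\begin{enumerate}
\item[(a)] The wave function $\psi$ is the first component of a solution of a system $\hat x\Psi=L(\hat y)\Psi$, where $L$ is an $N\times N$ matrix over $\Ol$ with $\det(x-L)|_{\lambda=0}=A$. At each order in $\lambda$, the entries of $L$ have the form $\Tr(\rho x)$ with $\rho$ meromorphic on $\Sigma$.
\item[(b)] It is annihilated by the operator $\sum_{j=0}^ND_j(\hat y)\hat x^j$, where the $D_j\in\Ol$ are the ratios of determinants \eqref{Dj}. The symbol is $\Delta(y)A$, with $\Delta$ given by \eqref{Delta}.
\item[(c)] For some $k\geq1$ it is annihilated by a Laurent polynomial in $\hat x$ with coefficients in $\Ol$ whose symbol is $A^k$.
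\end{enumerate}
\end{theorem}

The operator in (c) is holomorphic on $\C^*\times U$, and its symbol vanishes exactly on the spectral curve. The next theorem shows that the symbol $A$ is special to the curves of Hurwitz theory.

\begin{theorem}\label{T2}
The following conditions on a transalgebraic spectral curve are equivalent.
\begin{enumerate}
\item[(i)] The wave function is annihilated by an operator with symbol $A$ that is holomorphic on $\C^*\times U$ outside finitely many lines $y=\mathrm{const}$.
\item[(ii)] The curve is of Hurwitz type.
\end{enumerate}
For a curve of Lambert type, \textup{(ii)} means that $P$ is a polynomial in $Q$. If it is, no lines need to be removed. If it is not, \textup{(i)} fails even after the removal of finitely many lines $x=\mathrm{const}$ as well.
\end{theorem}

We do not determine the least $k$ in general, but we do for higher spin structures.

\begin{theorem}\label{T3}
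Let $Z$ be the principal specialization of the partition function of the curve \eqref{chiodo}. Put $k=1$ if $r=m/q$ is an integer, and $k=2$ otherwise. Then $Z$ is annihilated by a monic polynomial in $\hat x$, with coefficients in $\cO(\C)[[\lambda]]$, whose symbol is $A^k$. No operator holomorphic on $\C^*\times\C$ achieves a smaller exponent.
\end{theorem}

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|}
\hline
$x=y^{1/q}e^{-y^r}$, $r$ an integer & $A$, by \cite{MSS}\\ \hline
$x=y^{1/q}e^{-y^r}$, $r=m/q\notin\Z$ & $A^2$, and not $A$\\ \hline
Hurwitz type & $A^k$; also $A$ off finitely many lines\\ \hline
All other transalgebraic curves & $A^k$, and not $A$\\ \hline
\end{tabular}
\medskip
\caption{Symbols of the quantum curves.}\label{t2}
\end{table}

Several ideas in the proofs come from earlier work. The telescoping of the loop equations in Lemma~\ref{local} is adapted from \cite{BE17}. First order systems built from the kernel appear in \cite{BoE,EGMO}. Quantum curves are treated as modules over a deformation quantization in \cite{Pe,KS}. The transform in Section~\ref{s42} is a variant of the formal Laplace transform used in \cite{W24,HS}. The removal of apparent singularities of a difference operator by raising its order is studied in \cite{AH}.

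\subsection{Organization of the paper}

Section~\ref{s2} contains the background on wave functions and operators. In Section~\ref{s3} we show that the poles at the ramification points cancel. Theorem~\ref{T1} is proved in Section~\ref{s4}, together with a converse that singles out the ordering of the operators. Theorems~\ref{T2} and~\ref{T3} are proved in Sections~\ref{s5} and~\ref{s6}.

\section{Wave functions and operators}\label{s2}

\subsection{Loop equations}

Let $h$ be the genus of $\Sigma$. Fix a symplectic basis $\mathfrak A,\mathfrak B$ of cycles. Let $v$ be the vector of normalized holomorphic forms, $\tau$ the period matrix, $\theta$ the theta function and $E$ the prime form \cite{Fay}. Put $\omega_{0,1}=y\,du$ and $\omega_{0,2}=d_1d_2\log E$. The other $\omega_{g,n}$ are given by the recursion \cite{EO,BE13}, with residues at the zeros of $du$. For a finite set $J$ of points, write
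\[
\omega(J)=\sum_{g\ge0}\lambda^{2g-2+|J|}\omega_{g,|J|}(J).
\]
We use only two known properties; see \cite{EO,BE13} and \cite[Appendix~C]{BBCCN}. The second also fixes the sign convention in the recursion.

\begin{enumerate}
\item[(P)] For $2g-2+n>0$ the form $\omega_{g,n}$ is symmetric. It is a finite sum of products of meromorphic $1$-forms that have poles only at ramification points, no residues and no $\mathfrak A$-periods.
\item[(L)] Let $u$ have local degree $\nu$ at a ramification point $a$. For $w$ near $a$, let $\mathfrak f(w)$ be the set of $\nu$ points near $a$ at which $u$ equals $u(w)$. For $1\le i\le\nu$ and any finite set $I$ of unramified points,
\[
\frac1{du(w)^i}\sum_{T\subset\mathfrak f(w),\,|T|=i}\ \sum_\pi\prod_{J\in\pi}\omega(J)
\]
is holomorphic at $w=a$. Here $\pi$ runs over the partitions of $T\sqcup I$ in which every block meets $T$.
\end{enumerate}

\subsection{The wave function}

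Fix $\mathbf e\in\C^h$ with $\theta(\mathbf e)\ne0$. For a path $\gamma$ from $b$ to $z$ and $k\in\Z^h$, put $\gamma_k=\gamma+k\cdot\mathfrak B$ and
\begin{multline}\label{kernel}
K(z,b)=\frac1{\theta(\mathbf e)E(z,b)}\sum_{k\in\Z^h}
e^{\pi\ii k\cdot\tau k+2\pi\ii k\cdot(\mathbf e+\int_\gamma v)}\\
\times\exp\Biggl(\sum_{\substack{g\ge0,\ n\ge1\\2g-2+n>0}}\frac{\lambda^{2g-2+n}}{n!}\int_{\gamma_k}\!\!\cdots\!\int_{\gamma_k}\omega_{g,n}\Biggr).
\end{multline}
Up to a constant factor this is the non-perturbative kernel of \cite{BoE}, with $\mathbf e$ treated as a parameter independent of $\lambda$. For $h=0$ the sum has one term. In general, at each order in $\lambda$ it is a theta series with an extra factor polynomial in $k$, so it converges locally uniformly.

At $\lambda=0$ we get the Szeg\H o kernel $K_0(z,b)\sim\sqrt{dz\,db}/(z-b)$. It is a half-differential with constant multipliers in $z$ and the inverse multipliers in $b$. Let $\cL$ be the corresponding line bundle in $z$. It has degree $h-1$ and no global sections, so $H^0(\Sigma,\cL(o))$ is spanned by
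\[
s_1=K_0(\cdot,o).
\]
By (P) and a shift of $k$, every $\lambda$-coefficient of $K$ has the same multipliers as $K_0$. Its poles lie at the ramification points and on the diagonal, where they are at most simple.

\begin{definition}
Let $S$ be a primitive of $y\,du$. The \emph{wave function} is
\[
\psi(z)=e^{S(z)/\lambda}\,\frac{K(z,o)}{\sqrt{du(z)}} .
\]
\end{definition}

It is defined up to a factor independent of $z$, which does not affect our equations. More generally, we consider series
\begin{equation}\label{series}
\Phi=\frac{e^{S/\lambda}}{\sqrt{du}}\sum_{j\ge0}\lambda^jf_j,
\end{equation}
where the $f_j$ are local sections of $\cL(o)$. The first non-zero $f_j$ is the \emph{leading coefficient} of $\Phi$.

\subsection{Operators}

If $F$ is a polynomial in $y$, we quantize it with $\hat x$ to the left of $\hat y$. Then
\begin{equation}\label{op}
\hat F(e^{S/\lambda}\alpha)=e^{S/\lambda}\sum_{j\ge0}\frac{\lambda^j}{j!}(\partial_y^jF)\,
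\partial_\varepsilon^j\Bigl[\alpha(u+\varepsilon)\,e^{\frac{S(u+\varepsilon)-S(u)-\varepsilon y}{\lambda}}\Bigr]_{\varepsilon=0},
\end{equation}
where $\partial_y^jF$ is evaluated on the curve. The $j$th term is $O(\lambda^{j/2})$, so we can use \eqref{op} to define $\hat F$ for any holomorphic $F$. The product $\hat F\hat G$ is the quantization of $\sum_j\frac{\lambda^j}{j!}\partial_y^jF\,\partial_u^jG$. Indeed, this holds for polynomials, and each order in $\lambda$ involves only finite jets. In particular, functions of $\hat y$ commute, and
\begin{equation}\label{shift}
\hat x\,c(\hat y)=c(\hat y-\lambda)\,\hat x .
\end{equation}

If $F_0$ vanishes on the curve and $\alpha$ does not depend on $\lambda$, then \eqref{op} gives
\begin{equation}\label{transport}
\frac{\hat F(e^{S/\lambda}\alpha)}{\lambda\, e^{S/\lambda}\alpha}
=F_1-\frac12\partial_u\partial_yF_0+\frac12\,\partial_yF_0\,\frac{d}{du}\log(\alpha^2\partial_yF_0)+O(\lambda),
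\end{equation}
where $d/du$ is the derivative along the curve.

The open sets in our theorems have connected preimages in $\Sigma$. Hence an equation $\hat F\psi=0$ holds on the whole preimage once it holds near one point.

\section{Ramification points}\label{s3}

The coefficients of $\psi$ have poles of growing order at a ramification point. We show here that after holomorphic operators are applied, the leading coefficient never has such a pole. Throughout the section $a$ is a fixed ramification point, $z$ is near $a$, and the operators act on $z$.

\subsection{Insertion of points}

Let $b$ be an unramified base point, and let $\chi_k$ be the $k$th summand of $e^{S/\lambda}K(z,b)/\sqrt{du}$ in \eqref{kernel}. For a non-empty set $J$ put
\[
G_k(J)=\sum_{n\ge0}\frac1{n!}\int_{p_1\in\gamma_k}\!\!\cdots\!\int_{p_n\in\gamma_k}\omega(p_1,\dots,p_n,J),
\]
with $\omega_{0,1}$ omitted. For a finite set $I$ of unramified points different from $b$, put
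\[
\la I\ra=\sum_k\chi_k\sum_\pi\prod_{J\in\pi}G_k(J),
\]
where $\pi$ runs over all partitions of $I$. This is a series of the form \eqref{series}. For a further set $T$ we restore $\omega_{0,1}$ at the points of $T$ by setting
\[
\la T|I\ra=\sum_{T'\subset T}\ \prod_{w\in T\setminus T'}y(w)\prod_{w\in T'}\frac{\lambda}{du(w)}\ \la T'\sqcup I\ra .
\]

\begin{lemma}\label{ope}
Let $\delta=u(w)-u(z)$. As $w\to z$,
\[
\la\{w\}\sqcup T|I\ra=\frac\lambda\delta\la T|I\ra+\hat y\la T|I\ra+O(\delta).
\]
\end{lemma}

\begin{proof}
By linearity we may take $T=\emptyset$ and a single $k$. In a partition of $\{w\}\sqcup I$, the point $w$ either joins a block of a partition of $I$ or forms a block of its own. Since $G_k(\{z\}\sqcup J)=d_zG_k(J)$, the terms of the first kind give at $w=z$ the part of $\hat y\la I\ra$ in which the factors $G_k(J)$ are differentiated. For the second kind we use
\[
\int_{\gamma_k}\omega_{0,2}(\cdot,w)=d_w\log\frac{E(w,z)}{E(w,b)}+2\pi\ii\,k\cdot v(w)
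\]
and $E(w,z)\sqrt{du(w)du(z)}=\delta+O(\delta^3)$. They give
\[
y(w)+\lambda\frac{G_k(\{w\})}{du(w)}=\frac\lambda\delta+\lambda\frac{d}{du}\log\chi_k+O(\delta),
\]
which accounts for the remaining terms.
\end{proof}

\subsection{A local Schr\"odinger equation}

Choose a small closed disc $|u-u(a)|\le\varepsilon$ around $a$ that contains neither $b$, nor a point of $I$, nor another ramification point. Let $z\ne a$ be an interior point. For $w$ in the disc and $t=u(w)$, put
\[
W_i(t)=\sum_{T\subset\mathfrak f(w),\,|T|=i}\la T|I\ra,\qquad 0\le i\le\nu .
\]

\begin{lemma}\label{local}
We have
\begin{equation}\label{localeq}
\sum_{i=0}^\nu(-1)^i\,\hat y^{\nu-i}\,\frac1{2\pi\ii}\oint_{|t-u(a)|=\varepsilon}\frac{W_i(t)\,dt}{t-u(z)}=0 .
\end{equation}
\end{lemma}

\begin{proof}
In the $k$th summand of $W_i$, $i\geq1$, collect the blocks that meet $T$, and let $T\sqcup I'$ be their union. For fixed $I'$ they contribute $\sum_n\lambda^i/n!$ times the expression in (L) for the set $I'\sqcup\{p_1,\dots,p_n\}$, integrated over $p_1,\dots,p_n\in\gamma_k$. The other factors do not depend on $w$. So $W_i$ is holomorphic at $t=u(a)$, and its only possible pole in the disc is $t=u(z)$.

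Let $\phi_i$ be the value at $w=z$ of the sum of $\la T|I\ra$ over the $i$-element subsets $T$ of $\mathfrak f(w)\setminus\{w\}$. Thus $\phi_{-1}=\phi_\nu=0$. For $w$ near $z$, split $W_i$ according to whether $T$ contains $w$. Lemma~\ref{ope} gives
\[
W_i(t)=\frac\lambda\delta\phi_{i-1}+\phi_i+\hat y\phi_{i-1}+O(\delta).
\]
Here $\hat y\phi_{i-1}$ is a total derivative. The lemma supplies the derivative with $T$ fixed, and the expansion of its polar term in $\delta$ supplies the derivative in the points of $T$. Hence the $i$th integral in \eqref{localeq}, with its factor $1/2\pi\ii$, equals $\phi_i+\hat y\phi_{i-1}$, and the sum telescopes.
\end{proof}

\subsection{Cancellation of poles}

Let $\cN$ be the space of germs at $a$ of finite sums of integrals
\[
\int_{[0,1]^n}\hat F_\xi\la I_\xi\ra\,d\xi,\qquad n\ge0 .
\]
The operator $\hat F_\xi$ is holomorphic on a neighborhood of $(x(a),y(a))$ independent of $\xi$. The base point $b_\xi$ and the points of $I_\xi$ are distinct and unramified. All these data depend continuously on $\xi$, as do the trivializations of the forms in $b_\xi$ and $I_\xi$.

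\begin{proposition}\label{cancel}
The leading coefficient of any non-zero element of $\cN$ is holomorphic at $a$.
\end{proposition}

\begin{proof}
Let $e_i(u(w))$ be the $i$th elementary symmetric function of the values of $y$ on $\mathfrak f(w)$, and put
\[
\hat H=\sum_{i=0}^\nu(-1)^i\hat y^{\nu-i}e_i(u).
\]
Its symbol $H$ vanishes on the curve near $a$. Since $dy(a)\ne0$, the function $H(u,y(a))$ has a simple zero at $u(a)$, so $\partial_uH\ne0$ at $a$. We claim the following.
\begin{enumerate}
\item[(1)] $\hat H\cN\subset\lambda\cN$.
\item[(2)] For each $j$, the pole order at $a$ of the coefficient $f_j$ in \eqref{series} is bounded on $\cN$.
\end{enumerate}

By definition, $W_i(t)-e_i(t)\la I\ra$ is $\lambda$ times a combination of the $\la T'\sqcup I\ra$ with coefficients independent of $z$. So \eqref{localeq} says that $\hat H\la I\ra\in\lambda\cN$. By compactness, one $\varepsilon$ serves for all $\xi$. Moreover, $[\hat H,\hat F_\xi]$ is $\lambda$ times a holomorphic operator. This proves (1).

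A term of order $\lambda^j$ in $\la I\ra$ contains at most $j$ forms $\omega_{g,n}$ with $2g-2+n>0$, and each has $2g-2+n\le j$. By (P), their integrals have poles of order bounded in terms of $j$. The factors built from $\omega_{0,2}$, $E$ and $v$ are holomorphic at $z=a$, however large $I$ is. Finally, up to order $\lambda^j$ formula \eqref{op} involves at most $2j$ derivatives in $u$, and each raises pole orders by at most $\nu$. This proves (2).

Now let $\Phi\in\cN$ have leading coefficient $f\sqrt{dy}$ at order $\lambda^j$. Apply \eqref{transport} with $\alpha=f\sqrt{dy/du}$. On the curve $\partial_yH\,dy=-\partial_uH\,du$, so $\alpha^2\partial_yH=-f^2\partial_uH$. Therefore the coefficient of $\lambda^{-1}\hat H\Phi$ at order $\lambda^j$ is
\[
\Bigl(-\partial_uH\,\frac{df}{dy}+\beta f\Bigr)\sqrt{dy},
\]
with $\beta$ holomorphic at $a$, and the earlier coefficients vanish. If $f$ has a pole at $a$, this has a pole of order one higher. By (1) we can repeat the step indefinitely inside $\cN$, which contradicts (2).
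\end{proof}

\section{Transalgebraic curves}\label{s4}

\subsection{The first order system}

The meromorphic sections of $\cL(o)$ that are holomorphic away from the poles of $y$ form a free $\C[y]$-module of rank $N$. In this module $s_1$ is not divisible by any $y-c$, since the quotient would be a second global section of $\cL(o)$. So $s_1$ extends to a basis $s_1,\dots,s_N$. This basis is a frame of the direct image $y_*\cL(o)$ over $\C$. Hence every holomorphic section of $\cL(o)$ on $\Sigma^\circ$ is uniquely of the form
\begin{equation}\label{frame}
\sum_{l=1}^Nc_l(y)s_l,\qquad c_l\in\cO(U).
\end{equation}

Put $\psi_1=\psi$ and, for $l\ge2$,
\[
\psi_l=\frac{e^{S/\lambda}}{\sqrt{du}}\sum_{p\in y^{-1}(\infty)\cup\{o\}}\ \Res_{b=p}K(z,b)s_l(b).
\]
By the residue theorem for the form $K_0(z,\cdot)s_l$, the $\lambda^0$-coefficient of $\psi_l$ is $s_l$. Consequently the set $M$ of all sums $\sum_lc_l(\hat y)\psi_l$ with $c_l\in\Ol$ is a free $\Ol$-module of rank $N$, and the $\lambda^0$-coefficient gives an isomorphism
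\begin{equation}\label{modlambda}
M/\lambda M\cong H^0(\Sigma^\circ,\cL(o)).
\end{equation}

\begin{proposition}\label{module}
We have $\hat xM\subset M$ and $\hat AM\subset\lambda M$.
\end{proposition}

\begin{proof}
Suppose that $c_1,\dots,c_N\in\Ol$ are such that
\[
\Phi=\hat x\psi_j-\sum_lc_l(\hat y)\psi_l
\]
has leading coefficient $f$ at order $\lambda^n$. We claim that $f$ is holomorphic on $\Sigma^\circ$.

At an unramified point of $\Sigma^\circ$, all coefficients of the $\psi_l$ are holomorphic sections of $\cL(o)$. The vector field $d/du$ is holomorphic there, and it vanishes if the point is $o$. By \eqref{op}, the coefficients of $\Phi$ are holomorphic there too. At a ramification point of $\Sigma^\circ$ we have $\Phi\in\cN$, because the residues defining $\psi_l$ are contour integrals in $b$. Proposition~\ref{cancel} proves the claim.

Thus $f$ has the form \eqref{frame}, and we can cancel it by changing the $c_l$ at order $\lambda^n$. By induction $\hat x\psi_j\in M$, and \eqref{shift} gives $\hat xM\subset M$. Since $A$ vanishes on the curve, $\hat A$ acts as zero on \eqref{modlambda}.
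\end{proof}

So there is a matrix $L$ over $\Ol$ with $\hat x\psi_j=\sum_lL_{jl}(\hat y)\psi_l$. At $\lambda=0$ it is the matrix of multiplication by $x$ in the frame $s_l$, and its characteristic polynomial is $A$.

\subsection{Quantization}\label{s42}

To find the coefficients we use a transform that turns $\hat y$ into multiplication by $y$. For $\Phi\in M$ and a generic point $w$, put
\[
\Phi^\flat(w)=\Res_{z=w}\ \frac{(\hat y-y(w))^{-1}\Phi}{\psi}\,dy .
\]
The inverse is defined by \eqref{op} on a punctured neighborhood of $w$. Since $(c(y)-c(\eta))/(y-\eta)$ is holomorphic at $y=\eta$, we have
\begin{equation}\label{flat}
(c(\hat y)\Phi)^\flat=c(y)\Phi^\flat .
\end{equation}
By \eqref{op}, $\Phi^\flat$ is obtained from $\Phi/\psi$ by a series $1+O(\lambda)$ of differential operators with coefficients meromorphic on $\Sigma$. As $dx/x$ is meromorphic, $(x^j\psi_l)^\flat$ equals $x^j$ times a series of meromorphic functions on $\Sigma$, whose first term is $s_l/s_1$.

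\begin{proof}[Proof of Theorem~\ref{T1}\textup{(a)} and \textup{(b)}]
The $s_l/s_1$ form a basis of the function field of $\Sigma$ over $\C(y)$. Hence there are series $\rho_l$ of meromorphic functions with $\Tr(\rho_l\psi_j^\flat)=\delta_{jl}$. By \eqref{flat},
\[
L_{jl}=\Tr\bigl(\rho_l\,(x\psi_j)^\flat\bigr),
\]
which completes the proof of (a).

Write $\hat x^n\psi=\sum_lc_{nl}(\hat y)\psi_l$ for $0\le n\le N$, and put
\[
D_j=(-1)^{N-j}\det(c_{nl})_{n\ne j}\in\Ol .
\]
Then $\sum_jD_jc_{jl}=0$ for every $l$, so $\sum_jD_j(\hat y)\hat x^j\psi=0$. By \eqref{flat},
\begin{equation}\label{Dj}
D_j=(-1)^{N-j}\,\frac{\det\bigl((x^n\psi)^\flat(z_i)\bigr)_{0\le n\le N,\ n\ne j;\ 1\le i\le N}}{\det\bigl(\psi_l^\flat(z_i)\bigr)_{1\le l,i\le N}} .
\end{equation}
At $\lambda=0$ the Vandermonde formula gives $\sum_jD_jx^j=\Delta A$, where
\begin{equation}\label{Delta}
\Delta(y)=D_N|_{\lambda=0}=\frac{\prod_{i<j}(x(z_j)-x(z_i))}{\det\bigl((s_l/s_1)(z_i)\bigr)} .
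\end{equation}
This function is holomorphic on $U$ and not identically zero.
\end{proof}

\begin{lemma}\label{zeros}
The function $\Delta$ vanishes at $c\in U$ if and only if $C$ has a singular point with $y=c$, or the section $s_1$ of $\cL(o)$ has a zero with $y=c$. The multiplicities of the zeros of $\Delta$ are bounded.
\end{lemma}

\begin{proof}
We have $\Delta(c)\ne0$ exactly when $s_1,xs_1,\dots,x^{N-1}s_1$ is a frame of $y_*\cL(o)$ near $c$. The span of these sections is $\cO_Cs_1$. So the condition means that $s_1$ does not vanish over $c$ and that $C$ equals its normalization there.

The logarithmic differential of $x(z_i)/x(z_j)$, $i\ne j$, is a meromorphic form on a component of the compact curve $\Sigma\times_{\mathbb P^1}\Sigma$. So this ratio is either a constant different from $1$, or has non-zero derivative outside a finite set of values of $y$. Outside a larger finite set, the $x(z_i)$ and the denominator of \eqref{Delta} are finite and non-zero. There the multiplicities are at most $N(N-1)/2$.
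\end{proof}

\subsection{Removal of the apparent singularities}

In general $\Delta$ has infinitely many zeros. The bound on their multiplicities lets us remove them all at once.

\begin{proof}[Proof of Theorem~\ref{T1}\textup{(c)}]
Let $d$ be such a bound. The functions $\Delta,\Delta',\dots,\Delta^{(d)}$ have no common zero, so they generate the unit ideal of $\cO(U)$. The $j$th difference quotient of $D_N$ with step $\lambda$ is $\Delta^{(j)}+O(\lambda)$. Hence these quotients, for $0\le j\le d$, generate the unit ideal of $\Ol$. Clearing denominators, we obtain
\[
\lambda^d=\sum_{j=0}^db_j(y)D_N(y-j\lambda),\qquad b_j\in\Ol .
\]
By \eqref{shift}, for every $\Phi\in M$,
\[
\lambda^d\hat x^d\Phi=\sum_{j=0}^db_j(\hat y)\,\hat x^jD_N(\hat y)\,\hat x^{d-j}\Phi .
\]
Cramer's rule shows that $D_N(\hat y)M$ lies in the $\Ol$-span of $\psi,\hat x\psi,\dots,\hat x^{N-1}\psi$. So the right-hand side equals $\hat F\psi$ for a polynomial $\hat F$ in $\hat x$ over $\Ol$. Take $\Phi=\lambda^{-d-1}\hat A^{d+1}\psi$, which lies in $M$ by Proposition~\ref{module}. Then
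\[
\bigl(\hat A^{d+1}-\lambda\hat x^{-d}\hat F\bigr)\psi=0,
\]
and this operator has symbol $A^{d+1}$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{T1} is unchanged if the $\omega_{g,n}$ have further poles without residues at points of $\Sigma\setminus\Sigma^\circ$ other than $o$, provided (L) holds in $\Sigma^\circ$. Thus it allows contributions from the essential singularities, as proposed in \cite{BKW}.
\end{remark}

\subsection{The ordering of the operators}\label{s44}

The matrix $(c_{nl})$ has rank $N$. So the operator in Theorem~\ref{T1}(b) is the only one of degree $N$ in $\hat x$ that annihilates $\psi$, up to a left factor depending on $\hat y$ and $\lambda$. Conversely, the existence of a quantum curve determines $\psi$.

\begin{proposition}\label{unique}
Suppose that $y(a)\in U$ and $\Delta(y(a))\ne0$ for every ramification point $a$. Let $\psi'$ be a series \eqref{series} with $f_0=s_1$ whose coefficients are meromorphic sections of $\cL(o)$ on $\Sigma$, with poles only at ramification points. Suppose that $\psi'$ is annihilated by an operator holomorphic on $\C^*\times U$ with symbol $\Delta A$. Then $\psi'=c\psi$ for some $c\in\C[[\lambda]]$.
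\end{proposition}

\begin{proof}
By Lemma~\ref{zeros}, near $(x(a),y(a))$ the symbol $\Delta A$ is a unit times $H$. Hence $\hat H\psi'=\lambda\hat G\psi'$ with $\hat G$ holomorphic. Properties (1) and (2) in the proof of Proposition~\ref{cancel} therefore persist when we add to $\cN$ all $\hat F\psi'$ with $\hat F$ holomorphic. So for any $c\in\C[[\lambda]]$, the leading coefficient of $\psi'-c\psi$ is a global section of $\cL(o)$, that is, a multiple of $s_1$. We cancel it by adjusting $c$, order by order.
\end{proof}

\section{Curves of Hurwitz type}\label{s5}

\subsection{Singular points}

Consider on $\Sigma^\circ$ the form
\[
\kappa=\frac{du}{\partial_yA}=-\frac{dy}{\partial_uA}.
\]
For an operator $\hat F$ with symbol $A$, formula \eqref{transport} reads
\begin{equation}\label{first}
\frac{\hat F\psi}{\lambda\psi}=F_1-\frac12\partial_u\partial_yA+\frac{d\log(s_1^2/\kappa)}{2\kappa}+O(\lambda).
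\end{equation}

\begin{lemma}\label{obstruction}
Let $p\in\C^*\times U$ be a singular point of $C$. No operator with symbol $A$ that is holomorphic near $p$ annihilates $\psi$ on all branches through $p$.
\end{lemma}

\begin{proof}
We use two classical facts about $\kappa$. First, it has a pole on each branch through $p$. Indeed, on a branch of multiplicity $n$ both partial derivatives of $A$ vanish to order at least $n$, while one of $du$, $dy$ vanishes to order $n-1$.

Second, for $g$ holomorphic near $p$, the residues of $g\kappa$ at the preimages of $p$ add up to zero. Indeed, the sum of $g/\partial_yA$ over the local sheets of $u$ is $\frac1{2\pi\ii}\oint g\,dy/A$, which is holomorphic in $u$.

If $\hat F\psi=0$, then \eqref{first} and the second fact show that the residues of $d\log(s_1^2/\kappa)$ at the preimages of $p$ add up to zero. None of these points is $o$, so by the first fact $s_1^2/\kappa$ vanishes at each of them. All the residues are therefore positive, a contradiction.
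\end{proof}

At a node, the term of \eqref{first} that obstructs the symbol $A$ produces the symbol $A^2$.

\begin{proposition}\label{nodal}
Suppose that all singular points of $C$ are nodes in $\C^*\times U$, and that the section $s_1$ of $\cL(o)$ has no zeros on $\Sigma^\circ$. Then
\[
\bigl(\hat A^2-\lambda\hat G_1\hat A-\lambda^2\hat G_0\bigr)\psi=0
\]
for some polynomials $\hat G_0,\hat G_1$ in $\hat x$ over $\Ol$ of degree less than $N$.
\end{proposition}

\begin{proof}
The image of $\lambda^{-1}\hat A\psi$ in \eqref{modlambda} is $\beta s_1$, with $\beta$ holomorphic on $\Sigma^\circ$. At the two preimages of a node, $\kappa$ has simple poles with opposite residues, and $s_1^2/\kappa$ has simple zeros. By \eqref{first}, $\beta$ takes different values at these two points.

Let $f$ be holomorphic on $\Sigma^\circ$. The values of $y$ at the nodes form a closed discrete subset of $U$. By interpolation there is a $g_1\in\cO(U)[x]$ of degree less than $N$ with any prescribed values at the nodes. Choose it so that $f-g_1\beta$ takes equal values at the two preimages of every node. Then $f-g_1\beta$ is a holomorphic function on $C$, so it equals some $g_0\in\cO(U)[x]$ of degree less than $N$.

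By \eqref{modlambda} and induction on the order in $\lambda$, every element of $M$ has the form $\hat G_0\psi+\lambda^{-1}\hat G_1\hat A\psi$. Apply this to $\lambda^{-2}\hat A^2\psi$.
\end{proof}

\subsection{The number of singular points}

\begin{proposition}\label{picard}
If the curve is of Hurwitz type, then $C$ has finitely many singular points. Otherwise it has singular points in $\C^*\times U$ over infinitely many values of $y$.
\end{proposition}

\begin{proof}
Let $x=Re^{\varphi(y)}$. Then $\varphi$ has no poles in $U$, and the automorphism $(x,y)\mapsto(xe^{-\varphi(y)},y)$ of $\C\times U$ maps $C$ onto an open part of an algebraic curve. This proves the first claim.

For an arbitrary curve, let $\Gamma$ be the normalization of a component of $\{(z,w):y(z)=y(w)\}$. The function $x(z)/x(w)$ is holomorphic and non-zero on $\Gamma$ outside a finite set. Suppose that it has an essential singularity. Then $\Gamma$ is not the diagonal, and by Picard's theorem the function takes the value $1$ infinitely often. Apart from finitely many exceptions, each solution is a pair $z\ne w$ in $\Sigma^\circ$ with the same image in $\C^*\times U$. These images are singular points, and they lie over infinitely many values of $y$.

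Suppose instead that $x(z)/x(w)$ is meromorphic on every $\Gamma$. Put $n(y)=\prod_ix(z_i)$. Then $x^N/n(y)$ is meromorphic on $\Sigma$. The form $d\log n=\Tr du$ is rational with integer residues, so $n=R_0(y)e^{N\varphi(y)}$ with $R_0$ and $\varphi$ rational. Thus the $N$th power of $xe^{-\varphi(y)}$ is meromorphic, and so is $xe^{-\varphi(y)}$ itself. The curve is of Hurwitz type.
\end{proof}

Lemma~\ref{obstruction} now shows that (i) implies (ii) in Theorem~\ref{T2}. Conversely, for a curve of Hurwitz type $\Delta$ has finitely many zeros, by Lemma~\ref{zeros}. Away from them $D_N$ is invertible. Dividing the operator of Theorem~\ref{T1}(b) on the left by $D_N(\hat y)$ gives (i).

\subsection{Curves of Lambert type}

It remains to prove the last part of Theorem~\ref{T2}. For these curves $x$ automatically separates a generic fiber of $y$. Indeed, continue an identity $x(w(z))=x(z)$, where $Q(w(z))=Q(z)$, towards $z=0$. Then $w\to0$, and $x$ is injective near $0$, so $w=z$.

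The function $ze^{-P-\varphi(Q)}$ is rational exactly when $P+\varphi(Q)$ is constant, and then $\varphi$ is a polynomial. So (ii) means that $P\in\C[Q]$. With the basis $s_l=z^{l-2}\sqrt{dz}$ we have
\begin{equation}\label{DeltaL}
\Delta=\prod_{i<j}\frac{x(z_j)-x(z_i)}{z_j-z_i}.
\end{equation}
If $P=-\varphi(Q)$, this is $e^{N(N-1)\varphi(y)/2}$. It has no zeros, so no lines need to be removed. The remaining assertion follows from Lemma~\ref{obstruction} and the next lemma.

\begin{lemma}
If $P\notin\C[Q]$, no finite union of lines $x=\mathrm{const}$ and $y=\mathrm{const}$ contains all singular points of $C$ in $\C^*\times\C$.
\end{lemma}

\begin{proof}
Near $z=\infty$ the solutions of $Q(w)=Q(z)$ are meromorphic functions $w=\zeta z+O(1)$ with $\zeta^N=1$. The sum of $P(z)-P(w)$ over them is the polynomial $NP-(\Tr P)(Q)$, which is not constant. So for one of them
\[
\ell(z)=\log(z/w)-P(z)+P(w)
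\]
has a pole at infinity, of some order $e\ge1$.

For large real $t$, the equation $\ell(z)=2\pi\ii t$ has a solution $z(t)\sim ct^{1/e}$ given by a convergent Puiseux series. Put $g(t)=\log z(t)-P(z(t))$. This is $\frac1e\log t$ plus a convergent Puiseux series at infinity. For large integers $t$, the point $(e^{g(t)},Q(z(t)))$ is singular on $C$, and its second coordinate tends to infinity.

If the lemma is false, then $g$ takes finitely many values modulo $2\pi\ii\Z$ at large integers. So does its $n$th finite difference. For $n$ large this difference tends to zero, and hence it vanishes at all large integers. But $g^{(n)}$ is a non-zero Puiseux series, since only the logarithm contributes to its coefficient of $t^{-n}$. The $n$th difference of $g$ is asymptotic to the leading term of $g^{(n)}$, a contradiction.
\end{proof}

\section{Higher spin structures}\label{s6}

We now specialize to the curves \eqref{chiodo}. They are of Lambert type with $N=q$, and they are of Hurwitz type exactly when $q$ divides $m$.

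\subsection{Spectral curve}

The map $z\mapsto(x,y)$ is an immersion of $\C$. Two distinct points $z$ and $\zeta z$, with $\zeta^q=1$, have the same image if and only if
\begin{equation}\label{nodes}
\zeta=\exp\bigl((\zeta^m-1)z^m\bigr).
\end{equation}
In that case $\zeta^m\ne1$, and $(\zeta^m-1)z^m$ is a non-zero rational multiple of $2\pi\ii$.

Suppose that \eqref{nodes} holds for $\zeta\neq1$ and $\zeta'\neq1$ with the same $z$. Then $1$, $\zeta^m$ and $\zeta'^m$ are collinear points of the unit circle. So $\zeta^m=\zeta'^m$, and \eqref{nodes} gives $\zeta=\zeta'$. Thus at most two branches meet at any point. Their slopes differ, because $du/dy=(1-mz^m)/(qy)$. Hence all singular points of $C$ are nodes in $\C^*\times\C$. For example, if $q=2$ and $m$ is odd, then $\Delta=\cosh(y^r)$, and there is one node over each of its zeros.

The values of $y$ at the nodes are transcendental, while those at the ramification points are algebraic. So Proposition~\ref{unique} applies to all these curves.

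\subsection{Principal specialization}

Define the numbers $h_{g,\mu}$ by the expansion at $z=0$,
\[
\omega_{g,n}-\delta_{g,0}\delta_{n,2}\frac{dx_1dx_2}{(x_1-x_2)^2}
=d_1\cdots d_n\sum_{\mu_1,\dots,\mu_n\ge1}h_{g,\mu}\,x_1^{\mu_1}\cdots x_n^{\mu_n}.
\]
For $2g-2+n>0$ the main theorem of \cite{LPSZ} gives
\[
h_{g,\mu}=\Bigl(\frac{m^{1+q/m}}{q}\Bigr)^{2g-2+n}
\prod_{j=1}^n\frac{m^{\mu_j/m}\bigl(\frac{\mu_j}m\bigr)^{\lfloor\mu_j/m\rfloor}}{\lfloor\mu_j/m\rfloor!}
\int_{\overline{\mathcal M}_{g,n}}\frac{\mathrm C_{g,n}(m,q;\vec a)}{\prod_j\bigl(1-\frac{\mu_j}m\boldsymbol\psi_j\bigr)}.
\]
Here $\mathrm C_{g,n}$ is the Chiodo class, $\boldsymbol\psi_j$ are the cotangent classes, and $a_j\in\{1,\dots,m\}$ is congruent to $-\mu_j$ modulo $m$. The principal specialization is
\[
Z=\exp\Biggl(\sum_{g\geq0,\,n\geq1}\frac{\lambda^{2g-2+n}}{n!}\sum_\mu h_{g,\mu}x^{|\mu|}\Biggr)=\sum_{d\ge0}Z_d\,x^d .
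\]
For integer $r$ it is the series of \cite{MSS}, by \cite{DKPS}.

The $(0,2)$-term contributes the factor $(x/z)\sqrt{dz/dx}$. Therefore, with $S(0)=0$,
\[
Z=x^{1/2}\psi .
\]
Conjugation by $x^{1/2}$ replaces $\hat y$ by $\hat y-\lambda/2$. It changes neither the symbol of an operator nor its domain of holomorphy.

For entire $c$, the action \eqref{op} of $c(\hat y)$ on $x^jZ$ agrees with the termwise action $x^d\mapsto c(\lambda d)x^d$. To see this, note that both actions take values in $\C[[x/\lambda,\lambda]]$ and agree for polynomial $c$. If $c=O(y^{2n})$, both results lie in the $n$th power of the maximal ideal. So our equations are identities of power series in $x$, as in \cite{MSS}.

\subsection{Quantization}

\begin{proof}[Proof of Theorem~\ref{T3}]
If $r$ is an integer, then $\Delta$ has no zeros, and we divide the operator of Theorem~\ref{T1}(b) by $D_q(\hat y)$. Otherwise Proposition~\ref{nodal} applies, since $C$ is nodal and $s_1=\sqrt{dz}/z$ has no zeros. It gives a monic operator with symbol $A^2$, and Theorem~\ref{T2} excludes the symbol $A$. The exponent $0$ is impossible because the symbol of an annihilating operator vanishes on $C$. In both cases we pass from $\psi$ to $Z$ by conjugation.
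\end{proof}

For all $m$ and $q$, Theorem~\ref{T1}(b) is a recursion with $q+1$ terms,
\[
\sum_{j=0}^qD_j\bigl(\lambda(d-\tfrac12)\bigr)\,Z_{d-j}=0,\qquad d\ge0,
\]
where $Z_d=0$ for $d<0$. By \eqref{DeltaL} we have $D_0=-y+O(y^2)+O(\lambda)$, and the case $d=0$ gives $D_0(-\lambda/2)=0$. So the coefficient of $Z_d$ is $-\lambda d+O(\lambda^2)$, and the recursion determines $Z$ from $Z_0=1$. For integer $r$, the operator of \cite{MSS} also has degree $q$ in $\hat x$. By Section~\ref{s44}, our recursion is then theirs up to a factor.

\begin{thebibliography}{BBCCN}

\bibitem[AH]{AH} S.~Abramov, M.~van Hoeij, \emph{Desingularization of linear difference operators with polynomial coefficients}, Proceedings of ISSAC 1999.

\bibitem[ACEH]{ACEH} A.~Alexandrov, G.~Chapuy, B.~Eynard, J.~Harnad, \emph{Weighted Hurwitz numbers and topological recursion}, arXiv:1806.09738.

\bibitem[ALS]{ALS} A.~Alexandrov, D.~Lewanski, S.~Shadrin, \emph{Ramifications of Hurwitz theory, KP integrability and quantum curves}, arXiv:1512.07026.

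\bibitem[BBCCN]{BBCCN} G.~Borot, V.~Bouchard, N.~Chidambaram, T.~Creutzig, D.~Noshchenko, \emph{Higher Airy structures, $\mathcal W$ algebras and topological recursion}, Mem. Amer. Math. Soc. 296 (2024), arXiv:1812.08738.

\bibitem[BoE]{BoE} G.~Borot, B.~Eynard, \emph{Geometry of spectral curves and all order dispersive integrable system}, SIGMA 8 (2012), 100.

\bibitem[BE13]{BE13} V.~Bouchard, B.~Eynard, \emph{Think globally, compute locally}, J. High Energy Phys. 2013, no.~2, 143.

\bibitem[BE17]{BE17} V.~Bouchard, B.~Eynard, \emph{Reconstructing WKB from topological recursion}, J. \'Ec. polytech. Math. 4 (2017), arXiv:1606.04498.

\bibitem[BKW]{BKW} V.~Bouchard, R.~Kramer, Q.~Weller, \emph{Topological recursion on transalgebraic spectral curves and Atlantes Hurwitz numbers}, J. Geom. Phys. 206 (2024), 105306.

\bibitem[DK]{DK} N.~Do, M.~Karev, \emph{Towards the topological recursion for double Hurwitz numbers}, arXiv:1811.05107.

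\bibitem[DKPS]{DKPS} P.~Dunin-Barkowski, R.~Kramer, A.~Popolitov, S.~Shadrin, \emph{Loop equations and a proof of Zvonkine's $qr$-ELSV formula}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023), arXiv:1905.04524.

\bibitem[EGMO]{EGMO} B.~Eynard, E.~Garcia-Failde, O.~Marchal, N.~Orantin, \emph{Quantization of classical spectral curves via topological recursion}, arXiv:2106.04339.

\bibitem[EO]{EO} B.~Eynard, N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007), 347--452.

\bibitem[Fay]{Fay} J.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem[GS]{GS} S.~Gukov, P.~Su{\l}kowski, \emph{A-polynomial, B-model, and quantization}, arXiv:1108.0002.

\bibitem[GZ]{GZ} S.~Guo, Q.~Zhang, \emph{Canonical quantum curve I}, arXiv:2611.00997.

\bibitem[HS]{HS} A.~Hock, S.~Shadrin, \emph{Quantum curves in the context of symplectic duality}, arXiv:2504.14924.

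\bibitem[KS]{KS} M.~Kontsevich, Y.~Soibelman, \emph{Airy structures and symplectic geometry of topological recursion}, arXiv:1701.09137.

\bibitem[LPSZ]{LPSZ} D.~Lewanski, A.~Popolitov, S.~Shadrin, D.~Zvonkine, \emph{Chiodo formulas for the $r$-th roots and topological recursion}, arXiv:1504.07439.

\bibitem[MSS]{MSS} M.~Mulase, S.~Shadrin, L.~Spitz, \emph{The spectral curve and the Schr\"odinger equation of double Hurwitz numbers and higher spin structures}, arXiv:1301.5580.

\bibitem[Pe]{Pe} F.~Petit, \emph{Quantization of spectral curves and DQ-modules}, arXiv:1507.04315.

\bibitem[W24]{W24} Q.~Weller, \emph{The Laplace transform and quantum curves}, preprint, 2024.

\bibitem[W26]{W26} Q.~Weller, \emph{Topological recursion on spectral curves with infinite ramification loci}, arXiv:2609.00517.

\end{thebibliography}

\end{document}
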